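\documentclass[10pt,journal]{IEEEtran}
\usepackage{amsmath,amssymb,cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\KL}{D_{\mathrm{KL}}}

\title{Bregman Divergences and Sufficiency:\\ a Short Route to the Logarithm}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Jiao, Courtade, No, Venkat, and Weissman proved that, on an alphabet
with at least three letters, every Bregman divergence that is invariant
under sufficient transformations is a multiple of Kullback--Leibler
divergence. We give a short, self-contained proof. Sufficiency forces the
slope of the generator, when mass is moved between two letters, to depend
only on the ratio of their probabilities. Among three letters, slopes add
while ratios multiply, so the slope is a logarithm. The only functional
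equation we solve is Cauchy's, for a monotone function. We assume neither
decomposability nor continuity at the boundary of the simplex, and we
include the binary case.
\end{abstract}

\section{Introduction}\label{sec.intro}

A measure of the discrepancy between two distributions ought to be
unaffected when the data are replaced by a sufficient statistic.
Kullback--Leibler (KL) divergence has this property \cite{KL}, and it is
also a Bregman divergence \cite{Bregman}. Following a suggestion of
Harremo\"es and Tishby \cite{HT}, Jiao, Courtade, No, Venkat, and Weissman
\cite[Theorem~4]{JCNVW} showed that these two features determine it up to
scale when the alphabet size $n$ is at least $3$, and they found all the
solutions for $n=2$. In this paper we reprove their theorem by answering
three questions.

\vspace{1.5ex}
\noindent{\sc Question 1:} What does sufficiency say about the generator
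of a Bregman divergence?

\vspace{1ex}
\noindent{\sc Question 2:} Why does a third letter force the logarithm?

\vspace{1ex}
\noindent{\sc Question 3:} What remains true with two letters?
\vspace{1.5ex}

Two routes to the case $n\geq3$ are known. The original proof derives a
representation of the generator and removes a boundary term with the
Gale--Klee--Rockafellar theorem \cite{GKR}. It then invokes the measurable
solutions of the generalized fundamental equation of information
\cite{KN}, and finally eliminates the dependence of the resulting constants
on $n-3$ coordinates.

A shorter route is due to Harremo\"es \cite{H15,H16,H17}. He observed that
sufficiency makes the associated scoring rule local, so that the divergence
has the form $\sum_k p_k(\varphi(q_k)-\varphi(p_k))$. In \cite{H15} the
proof is finished by citing the decomposable case from \cite{HT}. To finish
it directly, one has to solve the inequality in the following theorem of
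Fischer \cite{Fischer}.

\begin{theorem}[Fischer]\label{thm.fischer}
Let $n\geq3$ and $\varphi:(0,1)\to\mathbb R$. If
$\sum_k p_k\varphi(p_k)\leq\sum_k p_k\varphi(q_k)$ for all strictly
positive distributions $P,Q$ on $n$ letters, then $\varphi(p)=b-c\ln p$
for some constants $b$ and $c\geq0$.
\end{theorem}

The work in Theorem~\ref{thm.fischer} lies in establishing the regularity
of $\varphi$; see \cite[Chap.~4]{AD}. That work is needed even for a
differentiable generator, because $\varphi$ is built from the gradient, and
differentiating $\varphi$ amounts to differentiating the generator twice.

Our proof uses none of these results. It differentiates the generator once,
as the hypothesis allows, and arrives directly at $f(xy)=f(x)+f(y)$ with
$f$ monotone.

Several ingredients have precedents. The family of distributions in
Lemma~\ref{lem.group} is the one used in \cite[Proposition~1]{JCNVW}. The
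normalization at the uniform distribution and the argument for $n=2$ also
follow that paper. The identity in Lemma~\ref{lem.group} is a difference
form of the Shannon--Faddeev grouping axiom \cite{Faddeev}, and
differentiating that axiom is a classical device \cite{Tverberg,AD}.
Step~2 of Appendix~\ref{app.main} is close in spirit to Hanson's
characterization of the logarithmic scoring rule by the preservation of
conditional probabilities \cite{Hanson}. The simplification here comes from
obtaining the grouping identity with an explicit right-hand side, and then
reading Cauchy's equation off the linearity of the gradient.

\subsection*{Organization}
Section~\ref{sec.prelim} fixes the definitions. Section~\ref{sec.main}
takes up the three questions in order, and Section~\ref{sec.conc}
concludes. The complete proofs are in the Appendices.

\section{Preliminaries: Sufficiency and Bregman Divergences}
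\label{sec.prelim}

Write $\Gamma_n$ for the simplex of distributions $P=(p_1,\dots,p_n)$ on
$\{1,\dots,n\}$, $\Gamma_n^+$ for the strictly positive ones, and $e_i$ for
the point mass at $i$. We use the conventions $0\ln0=0$ and
$0\cdot\infty=0$.

\subsection{Sufficiency}

A channel $T$ from $\{1,\dots,n\}$ to itself turns an input $X\sim P$ into
an output $Y\sim TP$. It is \emph{sufficient} for the pair $P,Q$ if one
conditional law of $X$ given $Y$ serves for both inputs $P$ and $Q$.
Equivalently, if $Z\in\{1,2\}$ indicates which input was used, then $Z-Y-X$
is a Markov chain, as is $Z-X-Y$.

\begin{definition}[Sufficiency {\cite{JCNVW}}]
A divergence $D:\Gamma_n\times\Gamma_n\to[0,\infty]$ satisfies
{\sc Sufficiency} if $D(P;Q)\geq D(TP;TQ)$ whenever $T$ is sufficient for
$P,Q$.
\end{definition}

\subsection{Bregman Divergences}

A \emph{generator} is a convex function $G:\Gamma_n\to\mathbb R$ that is
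differentiable on $\Gamma_n^+$. Its Bregman divergence is
\begin{equation}
D^G(P;Q)=G(P)-G(Q)-\langle\nabla G(Q),P-Q\rangle .
\end{equation}
When $Q$ lies on the boundary, the last term is understood, as in
\cite{H17}, to be the one-sided derivative
\[
\lim_{t\downarrow0}\frac{G(Q+t(P-Q))-G(Q)}{t}\in[-\infty,\infty).
\]
Adding an affine function to $G$ does not change $D^G$. The negative entropy
$\Phi(P)=\sum_k p_k\ln p_k$ generates KL divergence,
$\KL(P\|Q)=\sum_k p_k\ln(p_k/q_k)$, including its infinite values.

On a segment $P_s=(1-s)P_0+sP_1$, put $\gamma(s)=G(P_s)$. If $\gamma$ is
differentiable at $t\in(0,1)$, then the definition gives, for all
$s\in[0,1]$,
\begin{equation}\label{eq.segment}
D^G(P_s;P_t)=\gamma(s)-\gamma(t)-\gamma'(t)(s-t).
\end{equation}

\section{Main Results}\label{sec.main}

Theorems~\ref{thm.main} and~\ref{thm.binary} below are the two parts of
\cite[Theorem~4]{JCNVW}.

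\subsection{{\sc Question 1}: What does sufficiency say about the generator?}

Let $n\geq3$. Given distinct letters $i,j$ and a distribution $R$ supported
outside $\{i,j\}$, define, for $s,u\in[0,1]$,
\begin{equation}
E_u=ue_i+(1-u)e_j,\qquad P_{s,u}=(1-s)R+sE_u .
\end{equation}
Thus $s$ is the mass of $\{i,j\}$, and $u$ is the share of it held by $i$.
For given $i,j$, every distribution can be written in this form.

\begin{lemma}\label{lem.group}
If $D^G$ satisfies {\sc Sufficiency}, then for all such $i,j,R$ and all
$s,u,v\in[0,1]$,
\begin{equation}\label{eq.group}
G(P_{s,v})-G(P_{s,u})=s\,\big[G(E_v)-G(E_u)\big].
\end{equation}
\end{lemma}

The right-hand side does not involve $R$. This is why alphabets of every
size can be treated at once.

\subsection{{\sc Question 2}: Why does a third letter force the logarithm?}

\begin{theorem}\label{thm.main}
Let $n\geq3$, and let $D^G$ satisfy {\sc Sufficiency}. Then there is a
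constant $c\geq0$ such that $G-c\Phi$ is affine on $\Gamma_n$. Consequently
$D^G=c\,\KL$ on all of $\Gamma_n\times\Gamma_n$.
\end{theorem}

By \eqref{eq.group}, the slope of $G$ in the direction $e_i-e_j$ depends
only on $p_i/p_j$. The logarithm then comes from comparing
\[
e_i-e_k=(e_i-e_j)+(e_j-e_k)
\quad\text{with}\quad
\frac{p_i}{p_k}=\frac{p_i}{p_j}\cdot\frac{p_j}{p_k}.
\]

\begin{remark}
The convention at the boundary is not essential. The proof that $G-c\Phi$ is
affine on $\Gamma_n^+$ needs $D^G(P;Q)$ only for $Q\in\Gamma_n^+$. The
extension to $\Gamma_n$ is immediate if $G$ is continuous. Otherwise it uses
the convention only through \eqref{eq.segment}, which also holds if
$\nabla G(Q)$ is taken to be any subgradient of $G$ on the smallest face
containing $Q$.
\end{remark}

\subsection{{\sc Question 3}: What remains true with two letters?}

When $n=2$, the ratio $p_1/p_2$ determines $P$, so the slope of every
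generator is a function of that ratio. Only symmetry is left as a
constraint.

\begin{theorem}\label{thm.binary}
A Bregman divergence on $\Gamma_2$ satisfies {\sc Sufficiency} if and only
if it has a generator with $G(p_1,p_2)=G(p_2,p_1)$.
\end{theorem}

\subsection{Review}

Apart from elementary calculus, the proof for $n\geq3$ draws on two facts
about functions of one real variable.
\begin{enumerate}
\item A convex function is differentiable outside a countable set, and its
derivative is nondecreasing.
\item A monotone additive function is linear.
\end{enumerate}
It requires no second derivatives, no symmetry of the generator, and no
reduction to the decomposable case.

\section{Concluding Remarks}\label{sec.conc}

The contrast between binary and larger alphabets found in \cite{JCNVW} has a
simple source: a third letter gives a second way to move mass between two
letters, and the slopes along the two ways must agree. Since the data
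processing inequality implies {\sc Sufficiency}, Theorem~\ref{thm.main} also
shows that the nonnegative multiples of KL divergence are the only Bregman
divergences obeying that inequality when $n\geq3$. The results of
\cite{H17}, stated for continuous convex functions, go further in other
directions. They need only locality and they cover quantum state spaces. We
have not tried to recover those extensions.

\appendices

\section{Proof of Lemma~\ref{lem.group}}

Let $T_v$ be the channel that keeps every letter outside $\{i,j\}$ and
replaces $i$ or $j$ by an independent draw from $E_v$. Then
$T_vP_{s,u}=P_{s,v}$. Under the input $P_{s,u}$, the conditional law of $X$
given $Y$ is $E_u$ if $Y\in\{i,j\}$, and is the point mass at $Y$ otherwise.
This law does not depend on $s$, so $T_v$ is sufficient for every pair
$P_{s,u},P_{t,u}$. Applying {\sc Sufficiency}, and then applying it with $u$
and $v$ exchanged, gives
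\begin{equation}\label{eq.inv}
D^G(P_{s,u};P_{t,u})=D^G(P_{s,v};P_{t,v}).
\end{equation}

The functions $\gamma_u(s)=G(P_{s,u})$ and $\gamma_v(s)=G(P_{s,v})$ are
convex, so we may fix $t\in(0,1)$ at which both are differentiable. By
\eqref{eq.segment} and \eqref{eq.inv}, $\gamma_v-\gamma_u$ is affine on
$[0,1]$. It equals $G(R)-G(R)=0$ at $s=0$, and $G(E_v)-G(E_u)$ at $s=1$.
This is \eqref{eq.group}. \hfill$\blacksquare$

\section{Proof of Theorem~\ref{thm.main}}\label{app.main}

After subtracting a linear function from $G$, we may assume that its
gradient vanishes at the uniform distribution.

\vspace{1ex}
\emph{Step 1: Slopes depend only on ratios.}
Fix $i\neq j$, and write $P\in\Gamma_n^+$ as $P_{s,u}$, with $s=p_i+p_j$
and $u=p_i/s$. Then $P_{s,v}=P+s(v-u)(e_i-e_j)$. Dividing \eqref{eq.group}
by $s(v-u)$ and letting $v\to u$ shows that the convex function
$u\mapsto G(E_u)$ is differentiable on $(0,1)$, and that its derivative is
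$\langle\nabla G(P),e_i-e_j\rangle$. Since $u$ is an increasing function of
$p_i/p_j$, we obtain
\begin{equation}\label{eq.ratio}
\langle\nabla G(P),e_i-e_j\rangle=f_{ij}(p_i/p_j)
\end{equation}
for a nondecreasing function $f_{ij}$ on $(0,\infty)$. The normalization
gives $f_{ij}(1)=0$.

\vspace{1ex}
\emph{Step 2: The slope is a logarithm.}
Let $1,j,k$ be distinct letters and let $x,y>0$. Choose $P\in\Gamma_n^+$
with $p_1:p_j:p_k=xy:y:1$. Because $e_1-e_k=(e_1-e_j)+(e_j-e_k)$,
\eqref{eq.ratio} yields
\begin{equation}
f_{1k}(xy)=f_{1j}(x)+f_{jk}(y).
\end{equation}
Taking $y=1$ shows that all the $f_{1j}$ are one function $f$. Taking $x=1$
shows that $f_{jk}=f$ as well. Hence
\begin{equation}
f(xy)=f(x)+f(y).
\end{equation}
The map $z\mapsto f(e^z)$ is additive, hence linear on the rationals, and it
is nondecreasing, hence linear on $\mathbb R$. Thus $f=c\ln$ with $c\geq0$.

Now $\langle\nabla\Phi(P),e_1-e_j\rangle=\ln(p_1/p_j)$, so $G-c\Phi$ has
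zero derivative in each direction $e_1-e_j$. These directions span the
tangent space of the simplex. Therefore $G-c\Phi$ equals a constant $b$ on
$\Gamma_n^+$. If $G$ is continuous on $\Gamma_n$, the proof is complete.

\vspace{1ex}
\emph{Step 3: There is no jump at the boundary.}
The function $J=G-c\Phi-b$ vanishes on $\Gamma_n^+$. It satisfies
\eqref{eq.group}, because $G$ does and because
$\Phi(P_{s,u})-s\Phi(E_u)$ does not depend on $u$. Suppose $p_j=0$, and for
$i\neq j$ let $P^{i}$ be obtained from $P$ by moving half of the mass of $i$
to $j$. With $v=1$ and $u=1/2$, \eqref{eq.group} reads
\begin{equation}\label{eq.jump}
J(P)-J(P^{i})=\kappa_{ij}\,p_i ,
\end{equation}
where $\kappa_{ij}$ does not depend on $P$.

If $p_j$ is the only zero of $P$, then every $P^{i}$ lies in $\Gamma_n^+$.
So $\kappa_{ij}p_i=J(P)=\kappa_{kj}p_k$ for distinct $i,j,k$. The ratio
$p_i/p_k$ is arbitrary, so $\kappa_{ij}=0$. Hence $J(P)=J(P^{i})$ for every
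$P$ with $p_j=0$. If we choose $i$ with $p_i>0$, then $P^{i}$ has one zero
fewer than $P$. By induction on the number of zeros, $J\equiv0$ on
$\Gamma_n$, and therefore $D^G=D^{c\Phi}=c\,\KL$. \hfill$\blacksquare$

\section{Proof of Theorem~\ref{thm.binary}}

Let $\sigma$ be the channel that exchanges the two letters. It is sufficient
for every pair and is its own inverse. If $D^G$ satisfies
{\sc Sufficiency}, it follows that $D^G(\sigma P;\sigma Q)=D^G(P;Q)$. Then
$G\circ\sigma$ generates $D^G$, and so does the symmetric function
$(G+G\circ\sigma)/2$.

Conversely, let $G$ be symmetric, and let $T$ be sufficient for $P,Q$. If
$P=Q$, then $D^G(P;Q)$ and $D^G(TP;TQ)$ are both zero. Suppose $P\neq Q$.
Any binary channel $T$ multiplies $p_1-q_1$ by the factor
$T(1|1)-T(1|2)\in[-1,1]$. The common conditional law of $X$ given $Y$ is a
second channel, which takes $TP,TQ$ back to $P,Q$. The two factors therefore
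have product $1$, so each is $\pm1$. Thus $T$ is the identity or $\sigma$,
and both preserve $D^G$. \hfill$\blacksquare$

\end{document}
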